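# Crystallographic groups are C\*-superrigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every crystallographic group, in every dimension, is determined among all discrete groups by its reduced group C\*-algebra. In particular this holds for all finitely generated torsion-free virtually abelian groups. We also classify these C\*-algebras up to stable isomorphism. The stable isomorphism class determines the group in dimension at most 3, but not in dimension 4, and not for torsion-free groups in dimension 7.

## 1. Introduction

A discrete group $\Gamma$ is *C\*-superrigid* if $C_r^*(\Gamma)\cong C_r^*(\Gamma')$ implies $\Gamma\cong\Gamma'$ for every discrete group $\Gamma'$.

A *crystallographic group* of dimension $n$ is an extension
$$1\to L\to\Gamma\to G\to1$$
in which $L\cong\mathbb Z^n$ and the finite *point group* $G$ acts faithfully on $L$. We write $\Gamma=\Gamma_\alpha$, where $\alpha\in H^2(G,L)$ is the extension class. The subgroup $L$ is intrinsic, since it consists of the elements with finite conjugacy class. The torsion-free crystallographic groups, called *Bieberbach groups*, are exactly the finitely generated torsion-free virtually abelian groups.

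### Previous results

Torsion-free abelian groups are C\*-superrigid by Scheinberg [Sc]. Ioana, Popa and Vaes [IPV] highlighted the problem for general torsion-free groups. It has a positive answer for finitely generated torsion-free 2-step nilpotent groups (Eckhardt–Raum [ER]) and for free nilpotent groups (Omland [Om]). Curda, Hua and Slutsky [CHS] recently gave the first torsion-free counterexamples, which are free products.

For crystallographic groups, the best results known to me are the following.

* Curda, Knudby, Raum, Thiel and White proved C\*-superrigidity for certain Bieberbach groups, including the Hantzsche–Wendt group. I rely on the accounts of this work in [CLMW] and [CHS].
* Chan, Lippert, Moutzouris and Weld [CLMW] proved that a group with the same C\*-algebra as a crystallographic group is crystallographic, with the same dimension and the same *order* of the point group. They also proved that the 17 crystallographic groups of dimension 2 are C\*-superrigid.

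### New results

We settle the problem for all crystallographic groups.

**Theorem A.** *Let $\Gamma$ be a crystallographic group and $\Gamma'$ any discrete group. If $M_k(C_r^*(\Gamma))\cong M_l(C_r^*(\Gamma'))$, then $k=l$ and $\Gamma\cong\Gamma'$. In particular, $\Gamma$ is C\*-superrigid.*

The stable version has a different answer. Let $\mathbb T$ be the circle group and $T=\operatorname{Hom}(L,\mathbb T)$ the dual torus. Then $H^1(T;\mathbb Z)=[T,\mathbb T]=L$ and $H^2(T;\mathbb Z)=\bigwedge^2L$.

For $\omega\in(\bigwedge^2L)^G$, take a Hermitian line bundle with Chern class $\omega$, and lift each $g\in G$ to a unitary bundle map $U_g$. Then $U_gU_h=c(g,h)U_{gh}$ with $c(g,h)\in C(T,\mathbb T)$. The homotopy classes of the functions $c(g,h)$ form an $L$-valued cocycle, whose class does not depend on the choices. This defines a homomorphism
$$d:\big(\textstyle\bigwedge^2L\big)^G\to H^2(G,L).$$

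**Theorem B.** *Let $\Gamma_\alpha$ be crystallographic and $\Gamma'$ any discrete group. Then $C_r^*(\Gamma')$ is stably isomorphic to $C_r^*(\Gamma_\alpha)$ if and only if $\Gamma'\cong\Gamma_{\alpha+d(\omega)}$ for some $\omega\in(\bigwedge^2L)^G$.*

**Theorem C.**

1. *A crystallographic group of dimension at most 3, or with point group of odd order, is determined among all discrete groups by the stable isomorphism class of its reduced C\*-algebra.*
2. *There are two non-isomorphic crystallographic groups of dimension 4 with stably isomorphic C\*-algebras. There is also such a pair of Bieberbach groups of dimension 7.*

### Method

The centre of $C_r^*(\Gamma)$ is $C(T/G)$, the completion of the ring of multiplicative invariants $\mathbb C[L]^G$. Lorenz [Lo, §4] studies that ring through the stabilizers of points of the torus. The local structure of the quotient detects these stabilizers, so every symmetry must respect the resulting strata. Stabilizers generated by reflections are exactly those that the singularities fail to detect.

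We apply this idea to the whole group C\*-algebra, which detects the order of every stabilizer (§2). This recovers the action of $G$ on $L$ (§3).

The main step is to recover $\alpha$ (§4). Over the free part of the torus, an isomorphism is implemented by unitary matrices, which need not have limits at the other points. We show that the finite covering formed by the implementing matrices of determinant one nevertheless extends across mirrors and has no monodromy in codimension two.

## 2. Projective bundles and their algebras

In this section $L$ is any torsion-free abelian group with a faithful action of a finite group $G$. Put $T=\operatorname{Hom}(L,\mathbb T)$ and $X=T/G$. The compact group $T$ is connected, so its proper closed subgroups are nowhere dense. Hence the *free* points, those with trivial stabilizer $G_t$, form a dense open set.

A *projective bundle* is a nonzero Hermitian vector bundle $E$ over $T$ together with unitary bundle maps $U_g$ covering the elements $g\in G$, such that
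$$U_1=1,\qquad U_gU_h=c(g,h)U_{gh},\qquad c(g,h)\in C(T,\mathbb T).$$
We write $U_g(t):E_t\to E_{gt}$ for the maps on fibres. The homotopy classes of the $c(g,h)$ define a class $\delta(E)\in H^2(G,L)$. It is additive under tensor products and natural under equivariant continuous maps. For a line bundle over a torus, $\delta(E)=d(c_1(E))$.

Let $A(E)$ be the C\*-algebra of continuous sections $a$ of $\operatorname{End}E$ satisfying
$$a(gt)=U_g(t)a(t)U_g(t)^*.$$
Let $C_t\subset\operatorname{End}E_t$ be the \*-algebra spanned by the $U_g(t)$ with $g\in G_t$. We call $E$

* *faithful* if $\dim C_t=|G_t|$ for all $t$;
* *regular* if $\operatorname{tr}U_g(t)=0$ whenever $1\ne g\in G_t$.

A regular bundle is faithful, because its operators $U_g(t)$, $g\in G_t$, are orthogonal for the trace inner product.

The following model is standard; compare [GT].

**Lemma 1.** *Let $\Gamma$ be the extension of $G$ by $L$ with class $\alpha$. Then $C_r^*(\Gamma)\cong A(E_\Gamma)$ for a regular projective bundle $E_\Gamma$ that is trivial of rank $|G|$ as a vector bundle. Its cocycle takes values in $L\subset C(T,\mathbb T)$ and represents $\alpha$.*

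*Proof.* Choose representatives $\bar g\in\Gamma$ with $\bar1=1$, and write $\bar g\bar h=c(g,h)\overline{gh}$. Identify $\ell^2\Gamma$ with $L^2(T)\otimes\ell^2G$ by sending the basis vector at $\ell\bar h$ to $\ell\otimes e_h$.

Left translation by $\ell\in L$ becomes multiplication by the function $\ell$. Left translation by $\bar g$ becomes the bundle map
$$U_g(t)e_h=c(g,h)(gt)\,e_{gh}$$
of $E_\Gamma=T\times\ell^2G$. This is a regular projective bundle with cocycle $c$.

Right translations are matrices over $\mathbb C[L]$ commuting with all $U_g$, so they lie in $A(E_\Gamma)$. Conversely, a matrix over $\mathbb C[L]$ lying in $A(E_\Gamma)$ commutes with all left translations and preserves finitely supported vectors. It is therefore a linear combination of right translations. Such matrices are dense in $A(E_\Gamma)$, by Stone–Weierstrass and averaging over $G$. ∎

**Lemma 2.** *Evaluation at $t$ maps $A(E)$ onto the commutant of $C_t$. Every irreducible representation of $A(E)$ is contained in an evaluation. The centre of $A(E)$ is $C(X)$.*

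*Proof.* Let $b$ commute with $C_t$. Choose a section $a$ of $\operatorname{End}E$ that equals $b$ at $t$ and vanishes on the rest of the orbit. Then $|G_t|^{-1}\sum_gU_gaU_g^*$ lies in $A(E)$ and equals $b$ at $t$.

An irreducible representation of $A(E)$ is contained in the restriction of an irreducible representation of the algebra of all sections of $\operatorname{End}E$. Those representations are evaluations.

Finally, a central element is scalar at all free points, hence everywhere. ∎

**Lemma 3.** *Let $E$ and $E'$ be faithful projective bundles for $(T,G)$ and $(T',G')$. Let $\Phi:A(E)\to A(E')$ be an isomorphism, and $h:X\to X'$ the homeomorphism it induces on centres. If $h[t]=[t']$, then the set*
$$I(t,t')=\{u:E_t\to E'_{t'}\text{ unitary}\;:\;\Phi(a)(t')=ua(t)u^*\text{ for all }a\}$$
*is nonempty. For any $u$ in it,*
$$uC_tu^*=C'_{t'},\qquad I(t,t')=\{uz:z\in C_t\text{ unitary}\}.\tag{1}$$
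*In particular, $E$ and $E'$ have the same rank and $|G_t|=|G'_{t'}|$. If $E'$ is regular, so is $E$.*

*Proof.* If $t$ and $t'$ are both free, Lemma 2 shows that $a\mapsto a(t)$ and $a\mapsto\Phi(a)(t')$ are equivalent irreducible representations.

The points $x\in X$ for which both $x$ and $h(x)$ are free orbits are dense, and the quotient maps are open. So every pair $(t,t')$ with $h[t]=[t']$ is a limit of such pairs of free points. Compactness of the unitary group gives $I(t,t')\neq\emptyset$. Now (1) follows from Lemma 2 by taking commutants.

For a faithful bundle and $1\neq g\in G_t$, left multiplication by $U_g(t)$ on $C_t$ has trace zero. Regularity therefore says that, for each $t$, the representation of $C_t$ on $E_t$ has the same normalized trace as the left regular representation of $C_t$. By (1), this property passes from $E'$ to $E$. ∎

## 3. Recovering the action

In §§3–4 all tori are finite-dimensional.

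### Strata and meridians

Let $V$ be the universal cover of $T$, with a $G$-invariant Euclidean metric. Put $\Pi=\pi_1(T)$ and $\Lambda=\Pi\rtimes G$, and let $\pi:V\to X=V/\Lambda$ be the quotient map. If $v$ lies over $t$, then $\Lambda_v\cong G_t$. A *small ball* about $w\in V$ is an open ball $B$ centred at $w$ such that $\lambda B\cap B=\emptyset$ for all $\lambda\notin\Lambda_w$.

Let $V_j$ be the set of points $v$ for which the fixed space of $\Lambda_v$ has codimension $j$.

* On $V_0$ the stabilizer is trivial.
* On $V_1$ it is generated by one reflection.
* On $V_2$ it is a rotation group of order $m\ge2$, or a dihedral group of order $2m$ with $m\ge2$.

A *meridian* at $w\in V_2$ is a circle centred at $w$, lying in a small ball and in the plane normal to the fixed space.

Put $\Omega=V_0\cup V_1$. Its complement is a locally finite union of affine subspaces of codimension at least 2. By general position, $\Omega$ and its intersection with any open ball are connected, and $\pi_1(\Omega)$ is normally generated by the meridians. Consequently:

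> **(∗)** A principal covering of $\Omega$ with trivial monodromy around all meridians has a global section. Any two sections differ by an element of the structure group.

At a dihedral point we compute monodromy as follows. Fix a chamber, with walls fixed by reflections $s_1$ and $s_2$. Let $\gamma$ be the arc of a meridian that crosses this chamber from the first wall to the second.

**Lemma 4.** *Let $P\to\Omega$ be a covering, and let $\tilde\gamma$ be a lift of $\gamma$ from $p_1$ to $p_2$. Suppose that $\tau_i$ is a homeomorphism of $P$ covering $s_i$ and fixing $p_i$, for $i=1,2$. Then the lift of the meridian starting at $p_1$ ends at $(\tau_2\tau_1)^mp_1$.*

*Proof.* Follow $\tilde\gamma$ by the reverse of $\tau_2\tilde\gamma$. This path goes from $p_1$ to $\tau_2p_1=\tau_2\tau_1p_1$ and covers $1/m$ of the meridian. Concatenate its translates under the powers of $\tau_2\tau_1$. ∎

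### Lifting homeomorphisms

The idea that strata and stabilizer orders in codimension at most two determine an orbifold fundamental group is due to Haefliger and Quach Ngoc Du; see [Wa, §5]. We prove the form that we need.

**Proposition 5.** *Let $h:T/G\to T'/G'$ be a homeomorphism preserving the orders of stabilizers. Then $h$ is induced by a homeomorphism $f:T\to T'$ that is equivariant for some isomorphism $G\cong G'$.*

*Proof.* Near $\pi(v)$, the points of $X$ with stabilizer order $|\Lambda_v|$ form a manifold of the same dimension as the fixed space of $\Lambda_v$. By invariance of domain, $\dim V=\dim V'$ and $h\pi(V_j)=\pi'(V'_j)$ for all $j$. The dihedral points of $V_2$ are those in the closure of $V_1$. So $h$ also preserves the two types of codimension-two points and the integer $m$.

Call a local homeomorphism $F$ from an open subset of $\Omega$ to $V'$ a *lift* if $\pi'F=h\pi$. We claim that the germs of lifts form a principal $\Lambda'$-covering $P\to\Omega$. Over $V_0$ this is clear.

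At a point of $V_1$, choose small balls $B,B'$ about corresponding points with $h\pi(B)\subset\pi'(B')$. Let $s,s'$ be the two reflections. Identify $\pi(B)$ and $\pi'(B')$ with half-balls including their mirrors. Then $h$ is an open embedding that respects the mirrors. Doubling it gives a lift $F:B\to B'$ with $Fs=s'F$.

Consider another germ of a lift at a point of the mirror. After composition with an element of $\Lambda'$, it agrees with $F$ on one side. On the other side it equals $F$ or $s'F$, and local injectivity excludes $s'F$. So every germ over $B$ is a germ of $\lambda'F$ for a unique $\lambda'\in\Lambda'$. This proves the claim.

Now let $w\in V_2$ and $w'\in V'_2$ correspond under $h$. Choose small balls about them with $h\pi(B)\subset\pi'(B')$, and continue a germ with values in $B'$ along a meridian in $B$. Its values stay in $B'$.

* In the rotation case, the image of the meridian in $X'$ is the $m$-th power of a loop. That loop has monodromy in $\Lambda'_{w'}$, a group of order $m$. So the meridian has trivial monodromy.
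* In the dihedral case, the germs $F_i$ at the ends of a lift of $\gamma$ satisfy $F_is_i=s'_iF_i$ for reflections $s'_i\in\Lambda'_{w'}$. Apply Lemma 4 with $\tau_i(F)=s'_iFs_i$. The monodromy is trivial because $(s_1s_2)^m=1$ and $(s'_2s'_1)^m=1$.

By (∗) there is a lift $F:\Omega\to\Omega'$, unique up to $\Lambda'$.

This lift extends continuously to $V$. Indeed, for $w\in V$, the point $h\pi(w)$ has neighbourhoods whose preimages in $V'$ are disjoint unions of balls of arbitrarily small radius. For a sufficiently small ball $B$ about $w$, the connected set $F(B\cap\Omega)$ lies in one of these balls.

Construct $F'$ from $h^{-1}$ in the same way. Uniqueness of lifts, applied to the identity maps, gives $F'F\in\Lambda$ and $FF'\in\Lambda'$. Thus $F:V\to V'$ is a homeomorphism. Uniqueness also gives $F\Lambda F^{-1}=\Lambda'$. This isomorphism maps $\Pi$ onto $\Pi'$, since these subgroups consist of the elements with finite conjugacy class. Hence $F$ descends to the required $f$. ∎

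## 4. Recovering the extension class

**Proposition 6.** *Let $E,E'$ be regular projective bundles of rank $r$ for the same $(T,G)$. Let $\Phi:A(E)\to A(E')$ be an isomorphism that is the identity on $C(X)$. Then there is $\omega\in(\bigwedge^2L)^G$ such that*
$$\delta(E')-\delta(E)=d(\omega),\qquad c_1(E')-c_1(E)=r\omega .$$

*Proof.* **Step 0: normalization.** Pull both bundles back to $V$ and trivialize them unitarily as $V\times\mathbb C^r$. Each $\lambda\in\Lambda$ gives pulled-back bundle maps $U_\lambda$ and $U'_\lambda$ covering $\lambda$.

A *normalized lift* of $\lambda$ to $E$ is a bundle map $R=\varphi U_\lambda$, with $\varphi:V\to\mathbb T$ continuous, such that $\det R(v)$ is independent of $v$. Since $V$ is simply connected, normalized lifts exist and are unique up to a constant factor. Products of normalized lifts are normalized. In particular, a product of normalized lifts that covers the identity is a constant scalar. The same applies to $E'$.

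Suppose that $\lambda$ has order $m$ and fixes $w$. We can choose normalized lifts $R$ to $E$ and $R'$ to $E'$ with $R^m=R'^m=1$. By regularity, each $m$-th root of unity is then an eigenvalue of both $R(w)$ and $R'(w)$, with multiplicity $r/m$. Hence $\det R=\det R'$.

For $v$ over $t$, write $C_v$, $C'_v$ and $I_v$ for $C_t$, $C'_t$ and $I(t,t)$ in our trivializations. Put
$$J=\{(v,u)\in V\times SU(r):u\in I_v\}.$$
This set is closed, and each fibre $J_v$ is nonempty by Lemma 3. Compactness of $SU(r)$ gives:

> **(†)** Every neighbourhood of $J_w$ contains $J_v$ for all $v$ sufficiently near $w$.

If $R,R'$ are normalized lifts of $\lambda$ with equal determinants, then
$$\tau_{R,R'}(v,u)=\big(\lambda v,\;R'(v)\,u\,R(v)^*\big)$$
is a homeomorphism of $J$.

For $v\in V_0$, the set $I_v$ defines a single point of $PU(r)$, which depends continuously on $v$ by (†). So $J$ restricts over $V_0$ to a principal covering with group $\mu_r$, the $r$-th roots of unity.

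**Step 1: extending the covering across mirrors.** Let $w\in V_1$ be fixed by the reflection $s$. Choose normalized lifts $S,S'$ of $s$ with square $1$. The algebra $C_w=\mathbb C1+\mathbb CS(w)$ is commutative, and its only traceless involutions are $\pm S(w)$. The same holds for $C'_w$. By (1), there is a sign $e(w)$ such that
$$uS(w)u^*=e(w)S'(w)\qquad\text{for all }u\in I_w .$$
By (†), this sign is locally constant on $V_1\cap\operatorname{Fix}(s)$. We say that $S,S'$ are *matched at $w$* if $e(w)=1$. This can always be arranged by changing the sign of $S'$.

For an open set $O\subset\Omega$, an *admissible section over $O$* is a continuous section $u$ of $J$ over $O\cap V_0$ with the following property. For every $w\in O\cap V_1$, with reflection $s$,
$$u(sv)-u(v)\to0\qquad\text{as }v\to w,\ v\in V_0.\tag{2}$$
We do not require $u(v)$ itself to converge.

Let $B$ be a small ball about a point of $V_1$, with open halves $B^+$ and $B^-$. Choose $S,S'$ matched along the mirror in $B$. The covering $J$ is trivial over each half. Any continuous section $u$ over $B^+\cup B^-$ satisfies
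$$u(sv)=\zeta\,S'(v)u(v)S(v)^*\qquad(v\in B^+)$$
for a constant $\zeta\in\mu_r$. As $v$ tends to any point of the mirror in $B$, matching and (†) give
$$S'(v)u(v)S(v)^*-u(v)\to0 .$$
So condition (2), at any one point of the mirror, is equivalent to $\zeta=1$. Each section over $B^+$ therefore has exactly one admissible extension to $B$.

It follows that the germs of admissible sections form a principal $\mu_r$-covering $Q\to\Omega$, which equals $J$ over $V_0$. Each $\tau_{R,R'}$ preserves (2), because $R$ and $R'$ are continuous on all of $V$. It therefore acts on $Q$, commuting with $\mu_r$. The equation $\zeta=1$ shows:

> **(‡)** If $S,S'$ are matched at $w$, then $\tau_{S,S'}$ fixes the fibre $Q_w$ pointwise.

**Step 2: monodromy at a rotation point.** Let $w\in V_2$, with $\Lambda_w$ generated by a rotation $g$ through $2\pi/m$. Choose normalized lifts of $g$ with $R^m=R'^m=1$. Put $\eta=e^{2\pi i/m}$ and write the spectral decompositions
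$$R(w)=\sum_{j=0}^{m-1}\eta^je_j,\qquad R'(w)=\sum_{j=0}^{m-1}\eta^je'_j .$$
The $e_j$ and $e'_j$ have rank $r/m$, and they are the minimal projections of $C_w$ and $C'_w$. Fix $u_0\in J_w$. By (1), $u_0e_ju_0^*=e'_{\sigma(j)}$ for some permutation $\sigma$.

Define a continuous function on matrices by
$$Z(u)=\prod_{j=0}^{m-1}\frac mr\operatorname{tr}(e_ju_0^*u).$$
Every $u\in J_w$ has the form $u_0\sum z_je_j$ with $|z_j|=1$. For such $u$ we have $Z(u)=\prod z_j$ and $Z(u)^{r/m}=\det u=1$. Also
$$R'(w)uR(w)^*=u_0\sum_j\eta^{\sigma(j)-j}z_je_j .$$
Since $\sum_j(\sigma(j)-j)=0$, we obtain
$$Z(u)\in\mu_r,\qquad Z\big(\zeta R'(w)uR(w)^*\big)=\zeta^mZ(u)\qquad(u\in J_w,\ \zeta\in\mu_r).\tag{3}$$

Take the arc of a meridian from $v$ to $gv$, and lift it to a path $u(x)$ in $J$, $0\le x\le1$. Then
$$u(1)=\zeta R'(v)u(0)R(v)^*$$
for some $\zeta\in\mu_r$. The translates of this path under the powers of $\zeta\tau_{R,R'}$ form a lift of the whole meridian. Its monodromy is therefore $\zeta^m$.

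Let the radius of the meridian tend to zero. By (†), the whole path lies in arbitrarily small neighbourhoods of $J_w$. By (3) and connectedness, $Z(u(x))$ then stays arbitrarily close to a single element of $\mu_r$. Also by (3), $Z(u(1))-\zeta^mZ(u(0))\to0$. Since $\mu_r$ is finite, $\zeta^m=1$ for small radius. All meridians at $w$ are freely homotopic in $\Omega$, so they all have trivial monodromy.

**Step 3: monodromy at a dihedral point.** Let $\Lambda_w$ be dihedral of order $2m$, with $s_1,s_2$ and $\gamma$ as in Lemma 4. Choose normalized lifts $S_i,S'_i$ of $s_i$ with square $1$, matched at the $i$-th endpoint of $\gamma$. They are then matched along the open segment from that endpoint to $w$.

The products
$$\varepsilon=(S_2S_1)^m,\qquad\varepsilon'=(S'_2S'_1)^m$$
are constant scalars. Conjugation by $S_1$, respectively $S'_1$, inverts them, so $\varepsilon,\varepsilon'\in\{\pm1\}$. By (‡) and Lemma 4, the monodromy of $Q$ is $\varepsilon'/\varepsilon$. We show that $\varepsilon=\varepsilon'$.

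Taking cluster points along the two segments gives $u_1,u_2\in J_w$ with
$$u_iS_i(w)u_i^*=S'_i(w)\qquad(i=1,2).$$
Suppose that $\varepsilon'=1$. Then $s_i\mapsto S'_i(w)$ is a linear representation of $\Lambda_w$. Since $\dim C'_w=2m$, it identifies $C'_w$ with the group algebra of $\Lambda_w$. So there is a unital homomorphism $\chi':C'_w\to\mathbb C$ with $\chi'(S'_1(w))=\chi'(S'_2(w))=1$.

By (1), $u_1$ and $u_2$ differ by a unitary of $C_w$. Hence $\chi'\circ\operatorname{Ad}u_1$ and $\chi'\circ\operatorname{Ad}u_2$ are the same homomorphism $\chi:C_w\to\mathbb C$. It sends both $S_1(w)$ and $S_2(w)$ to $1$, so $\varepsilon=1$. By symmetry, $\varepsilon=1$ implies $\varepsilon'=1$. Thus the monodromy is trivial.

**Step 4: the line bundle.** By (∗), there is an admissible section $u$ over all of $\Omega$. For $\lambda\in\Lambda$, take normalized lifts $R,R'$ of determinant $1$. Then $\tau_{R,R'}$ carries $u$ to another global section of $Q$, which is a *constant* multiple of $u$. Therefore
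$$U'_\lambda(v)\,u(v)\,U_\lambda(v)^*=\kappa_\lambda(v)\,u(\lambda v)\qquad(v\in V_0),\tag{4}$$
where $\kappa_\lambda:V\to\mathbb T$ is continuous on all of $V$.

Let $c,c'$ be the cocycles of $E,E'$, pulled back to $\Lambda$ and $V$. Applying (4) twice, and taking determinants in (4), gives
$$\kappa_\lambda(\nu v)\kappa_\nu(v)=\frac{c'(\lambda,\nu)}{c(\lambda,\nu)}(\lambda\nu v)\;\kappa_{\lambda\nu}(v),\qquad \kappa_\lambda^r=\frac{\det U'_\lambda}{\det U_\lambda}.\tag{5}$$
These identities hold on $V_0$, hence on $V$ by continuity.

Both cocycles equal $1$ when either argument lies in $\Pi$. So the maps $(v,z)\mapsto(\lambda v,\kappa_\lambda(v)z)$ with $\lambda\in\Pi$ define an action on $V\times\mathbb C$. The quotient is a line bundle $\mathcal L$ over $T$. By the first identity in (5), the maps for general $\lambda$ descend and make $\mathcal L$ a projective bundle with cocycle $c'/c$. By the second,
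$$\mathcal L^{\otimes r}\cong\det E'\otimes(\det E)^{-1}.$$
Thus $\omega=c_1(\mathcal L)$ has the required properties. ∎

## 5. Proofs of Theorems A and B

We use the following standard facts.

* For unital C\*-algebras $A$ and $A'$, stable isomorphism is equivalent to Morita equivalence [BGR]. It holds exactly when $A'\cong pM_k(A)p$ for some $k$ and some full projection $p$.
* A group whose complex group algebra satisfies a polynomial identity is virtually abelian (Isaacs–Passman; see [Pa, Ch. 5]).
* In a group with no nontrivial finite normal subgroup, the elements with finite conjugacy class form a torsion-free abelian subgroup [Pa, §4.1].
* A compact connected abelian group that is locally Euclidean is a finite-dimensional torus (Pontryagin).

### Theorem A and necessity in Theorem B

Let $\Gamma=\Gamma_\alpha$ be crystallographic. Both hypotheses give an isomorphism
$$pM_k(C_r^*(\Gamma))p\cong M_l(C_r^*(\Gamma'))\tag{6}$$
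with $p$ full. In Theorem A we have $p=1$.

By Lemma 1, the left side is $A(E)$ for $E=p(E_\Gamma^{\oplus k})$, and $\delta(E)=\alpha$. The bundle $E$ is faithful. Indeed, for the bundle $E_\Gamma^{\oplus k}$, the projection $p(t)$ is full in the commutant of $C_t$. Hence $z\mapsto zp(t)$ is injective on $C_t$.

We first check that $\Gamma'$ is crystallographic, as was done for isomorphisms in [CLMW]. By (6), $\mathbb C\Gamma'$ embeds in a product of matrix algebras of fixed size, so $\Gamma'$ is virtually abelian. The centre of $C_r^*(\Gamma')$ is $C(X)$ with $X$ connected. A nontrivial finite normal subgroup would give a nontrivial central projection, so $\Gamma'$ has none.

The elements of $\Gamma'$ with finite conjugacy class therefore form a torsion-free abelian normal subgroup $L'$ of finite index. Any element centralizing $L'$ lies in $L'$, so $G'=\Gamma'/L'$ acts faithfully on $L'$. By Lemma 1, the right side of (6) is $A(E')$ with $E'=E_{\Gamma'}^{\oplus l}$.

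Now $T/G$ and $T'/G'$ are homeomorphic. At an orbit that is free on both sides, $T'$ is locally homeomorphic to $T$. Hence $T'$ is a torus and $\Gamma'$ is crystallographic.

By Lemma 3, $E$ is regular, both bundles have the same rank $r$, and the homeomorphism of quotients preserves stabilizer orders. Proposition 5 lifts it to an equivariant homeomorphism $f:T\to T'$. Identify $G'$ with $G$ accordingly. On first cohomology, $f$ induces an isomorphism of $G$-modules $L'\to L$. Thus
$$\Gamma'\cong\Gamma_\beta,\qquad\beta=\delta(f^*E').$$
Proposition 6, applied to $E$ and $f^*E'$, gives $\omega\in(\bigwedge^2L)^G$ with
$$\beta=\alpha+d(\omega),\qquad r\omega=c_1(f^*E')-c_1(E).$$
This proves necessity in Theorem B.

If $p=1$, both vector bundles are trivial, so $r\omega=0$. Since $\bigwedge^2L$ is torsion-free, $\omega=0$ and $\beta=\alpha$. Finally, $k|G|=r=l|G'|$ gives $k=l$. This proves Theorem A. ∎

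### Sufficiency in Theorem B

Call a function in $C(T,\mathbb T)$ *based* if it equals $1$ at the identity of $T$. The cocycle of $E_\Gamma$ is based. The cocycle of a projective line bundle becomes based once the $U_g$ are rescaled by constants so as to act trivially on the fibre at the identity.

**Lemma 7.** *Two based cocycles with the same class in $H^2(G,L)$ differ by the coboundary of a based cochain.*

*Proof.* Every based function is uniquely of the form $\ell e^{i\varphi}$, with $\ell\in L$ and $\varphi$ a continuous real function vanishing at the identity. This decomposition is $G$-equivariant. The second factor is a real vector space, so it has no higher cohomology for the finite group $G$. ∎

Let $\beta=\alpha+d(\omega)$, and let $\mathcal L$ be a projective line bundle with Chern class $\omega$ and based cocycle. Put
$$E_1=E_{\Gamma_\alpha}\otimes\mathcal L,\qquad E_2=E_{\Gamma_\beta}.$$
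Both are regular, with $A(E_1)\cong C_r^*(\Gamma_\alpha)$ and $A(E_2)\cong C_r^*(\Gamma_\beta)$. By Lemma 7, we may multiply the maps $U_g$ of $E_1$ by functions so that the two cocycles agree. This does not change $A(E_1)$.

Now $E_1\oplus E_2$ is a projective bundle. The algebra $A(E_i)$ is the corner of $A(E_1\oplus E_2)$ cut out by the projection $p_i$ onto $E_i$.

If $p_i$ were not full, some irreducible representation would annihilate it. By Lemma 2, there would then be a point $t$ and a nonzero central projection $z\in C_t$ with $zp_i(t)=0$. This contradicts the faithfulness of $E_i$. So both corners are full, and they are stably isomorphic. ∎

## 6. Proof of Theorem C

### Part 1

By Theorem B, it suffices to show that $d=0$.

Inversion on $T$ is $G$-equivariant. It acts by $-1$ on $H^1(T;\mathbb Z)$ and by $+1$ on $H^2(T;\mathbb Z)$. Naturality gives $d(\omega)=-d(\omega)$. Since $|G|$ annihilates $H^2(G,L)$, we get $d=0$ when $|G|$ is odd.

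Suppose that $n\le3$. View a nonzero invariant $\omega$ as an alternating form on $\Pi$. It has rank 2, so it is pulled back from a two-dimensional quotient torus. On that quotient, $G$ acts through a finite subgroup $\bar G\subset SL_2(\mathbb Z)$. This subgroup is cyclic, and it is either trivial or has no nonzero fixed vector. In both cases $H^2(\bar G,\mathbb Z^2)=0$. By naturality, $d(\omega)=0$.

### Part 2: dimension 4

Let $G=\{\pm1,\pm i,\pm j,\pm k\}$ act by left multiplication on the Hurwitz quaternions
$$\Pi=\mathbb Z+\mathbb Zi+\mathbb Zj+\mathbb Z\rho,\qquad\rho=\tfrac12(1+i+j+k).$$
Put $T=\mathbb H/\Pi$ and $L=\operatorname{Hom}(\Pi,\mathbb Z)$. Let $\omega(x,y)$ be the sum of the $i$- and $j$-coordinates of $\bar xy$. This form is alternating, $G$-invariant and integer-valued on $\Pi$.

We claim that $d(\omega)\neq0$. Suppose otherwise. By Lemma 7, a line bundle with Chern class $\omega$ then carries a genuine $G$-action that is trivial on the fibre at the origin.

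For $x\in\Pi$, the element $-1\in G$ acts on the fibre at $x/2$ by a sign $(-1)^{q(x)}$. The function $q:\Pi\to\mathbb Z/2$ is $G$-invariant, because $-1$ is central. It satisfies
$$q(x+y)=q(x)+q(y)+\omega(x,y)\pmod 2.\tag{7}$$
This identity is familiar from Mumford's theory of symmetric line bundles, and we prove it directly.

Pull the bundle back along the map $\mathbb R^2/\mathbb Z^2\to T$, $(a,b)\mapsto ax+by$. The result has degree $\omega(x,y)$ and carries an involution covering $-1$. Choose an invariant section as follows. Near each of the four fixed points, it is a nonzero constant if the sign there is $+1$, and a local complex coordinate if the sign is $-1$. Elsewhere it is transverse to zero. The zeros away from the fixed points occur in pairs, so counting zeros modulo 2 gives (7).

We now compute $q(1+j)$ in two ways. Since $q(j)=q(1)$,
$$q(1+j)=\omega(1,j)=1 .$$
On the other hand, $1+j=\rho-i\rho$ and $\bar\rho i\rho=k$. Since $q(-i\rho)=q(\rho)$,
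$$q(1+j)=\omega(\rho,-i\rho)=0 .$$
This contradiction proves the claim.

The group $\Gamma_0=L\rtimes G$ splits over its lattice and $\Gamma_{d(\omega)}$ does not, so they are not isomorphic. By Theorem B, their C\*-algebras are stably isomorphic.

### Part 2: torsion-free groups in dimension 7

The Hantzsche–Wendt group
$$K=\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle$$
is torsion-free. Its subgroup $\langle a^2,b^2,(ab)^2\rangle\cong\mathbb Z^3$ is normal, with quotient $(\mathbb Z/2)^2$.

The assignment $a\mapsto i$, $b\mapsto j$ defines a surjection $K\to G$, and the preimage of $\{\pm1\}$ is this copy of $\mathbb Z^3$. So the kernel $M$ is a lattice of rank 3 on which $-1\in G$ acts trivially. Let $\xi\in H^2(G,M)$ be the class of the extension $K$.

Consider the crystallographic groups with lattice $L\oplus M$ and classes
$$(0,\xi)\qquad\text{and}\qquad(d(\omega),\xi).$$
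Each has $L$ as a normal subgroup with quotient $K$, so both are torsion-free. The difference of the two classes is $d$ of the pullback of $\omega$. By Theorem B, their C\*-algebras are stably isomorphic.

In both groups, $M$ is the sublattice fixed by the unique involution of the point group. An isomorphism between them would therefore preserve $M$ and induce an isomorphism $\Gamma_0\cong\Gamma_{d(\omega)}$ of the quotients. We have shown that there is none. ∎

## References

[BGR] L. G. Brown, P. Green, M. A. Rieffel, *Stable isomorphism and strong Morita equivalence of C\*-algebras*, Pacific J. Math. 71 (1977), 349–363.

[CHS] J. Curda, S. Hua, R. Slutsky, *C\*-algebras constructed using acyclic groups*, arXiv:2611.21817.

[CLMW] F. Chan, S. J. Lippert, I. Moutzouris, E. Weld, *Nuclear dimension and rigidity results for virtually abelian groups*, arXiv:2504.20850.

[ER] C. Eckhardt, S. Raum, *C\*-superrigidity of 2-step nilpotent groups*, arXiv:1801.06974.

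[GT] K. Gomi, G. C. Thiang, *Crystallographic T-duality*, arXiv:1806.11385.

[IPV] A. Ioana, S. Popa, S. Vaes, *A class of superrigid group von Neumann algebras*, Ann. of Math. 178 (2013), 231–286.

[Lo] M. Lorenz, *Multiplicative invariants and semigroup algebras*, arXiv:math/9901119.

[Om] T. Omland, *Free nilpotent groups are C\*-superrigid*, arXiv:1803.10208.

[Pa] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

[Sc] S. Scheinberg, *Homeomorphism and isomorphism of abelian groups*, Canad. J. Math. 26 (1974), 1515–1519.

[Wa] J. Watts, *The differential structure of an orbifold*, arXiv:1503.01740.
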